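# Universal I-Love inequalities for Skyrme stars and other relativistic fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The I-Love relation has been verified numerically for many equations of state (EoS), including the non-barotropic fluids of the BPS Skyrme model, but no bound on its violation appears to be known in general relativity. We prove such a bound, without expanding in the compactness or choosing an EoS. Consider a perfect-fluid star whose mean density does not increase outwards and which satisfies an explicit limit on its field strength ($m/r\le0.237$ suffices). Its dimensionless moment of inertia and tidal deformability obey

$$\bar I\le \tfrac25K\left(\zeta^{-2}+\tfrac{19}{6}\zeta^{-1}+4+\tfrac{19}{6}\zeta\right),\qquad \zeta=(2\bar\lambda)^{-1/5},\quad K=1.00056\ldots$$

The bound is sharp in the Newtonian limit, and within $1.1\%$ of optimal at $\bar\lambda=400$. It covers BPS Skyrme stars for every monotone potential. If the central condensation is also limited, $\bar I$ lies at most about $10\%$ below the bound. Without such a limit the relation can fail by an arbitrary factor, even within the BPS model.

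## I. Introduction

The Skyrme model [1] describes baryons as topological solitons of a mesonic field. Its BPS submodel [2] is a perfect fluid, and can be coupled to gravity without a mean-field approximation [3]. The resulting neutron stars (NS) are in general non-barotropic, and their structure depends on a free function, the potential.

This freedom makes them a demanding test of the I-Love-Q relations of Yagi and Yunes [4], which connect the moment of inertia, tidal deformability and spin-induced quadrupole moment almost independently of the EoS. Adam, García Martín-Caro, Huidobro, Vázquez and Wereszczynski [5] carried out the test numerically. They found agreement to about $2\%$ for four BPS potentials and several Skyrme-based barotropic EoS.

A finite sample cannot tell how large a violation is possible. Analytic studies in general relativity have used expansions about incompressible stars [6,7], model density profiles [8], linear response to changes of the EoS [9], and asymptotic expansions for piecewise polytropes [10]. They explain why deviations are small, but do not bound them over a class of stars. Kyutoku [11] recently observed that nuclear EoS lie systematically *below* the incompressible I-Love curve, by about $1\%$.

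The closest rigorous result is Newtonian. Using a first-order radial equation for the response of the body, Ragazzo [12] proved for non-increasing densities an inequality equivalent to

$$\bar I\le\tfrac25K(2\bar\lambda)^{2/5},\qquad K=\tfrac{35}{39}\left(\tfrac{21}{16}\right)^{2/5}=1.00056\ldots$$

Neutron stars violate it by a factor of about two.

In this paper we prove a relativistic inequality which reduces to Ragazzo's in weak fields, together with a lower bound for stars of limited central condensation. As in the Newtonian argument, we follow the response of the star outwards from its center. The main new difficulty is that pressure gravitates. We control it with a relativistic Radau equation, a reformulation whose possibility was suggested in [11].

Section II defines the class of stars. Sections III and IV treat rotation and tides. The inequalities are established in Sec. V and applied to observations in Sec. VI. The elementary estimates are collected in the Appendix. We use geometric units.

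## II. Static stars and the BPS Skyrme model

### A. Static solutions

A static star of radius $R$ and mass $M=m(R)$ satisfies

$$m'=4\pi r^2\rho,\qquad p'=-\frac{(\rho+p)(m+4\pi r^3p)}{r(r-2m)},\qquad p(R)=0. \tag{1}$$

We assume a regular center and a piecewise smooth $\rho$, so density jumps are allowed. Starting from the scale-invariant variables familiar from compactness bounds [13],

$$C=m/r,\qquad P=4\pi r^2p,\qquad D=4\pi r^2\rho,$$

we define

$$\nu=\sqrt{1-2C},\qquad \delta=\frac{C+P}{\nu},\qquad \kappa=\nu+\delta,\qquad F=D+3P .$$

Here $\delta$ is $r$ times the proper acceleration of a static observer. With a dot denoting $\nu r\,d/dr$, Eq. (1) gives

$$\kappa^2=1+\delta^2+2P,\qquad \dot\delta=F-\kappa\delta,\qquad \dot\kappa=\kappa^2-1-2\delta^2. \tag{2}$$

We call a star *admissible* if the following hold for $0<r<R$:

- **(H1)** $p\ge0$ and $0<\rho\le\bar\rho$, where $\bar\rho=3m/(4\pi r^3)$;
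- **(H2)** $\delta\le1/2$.

Every positive non-increasing density satisfies (H1).

Condition (H2) holds whenever $m/r\le0.237$ throughout. Indeed, then $\nu>\sqrt{3/2}-1/2$, so $\dot\kappa>0$ wherever $\kappa=\sqrt{3/2}$. Since $\kappa(R)=(\nu+1/\nu)/2<\sqrt{3/2}$, this value is never reached, and $\delta=\kappa-\nu<1/2$.

More compact stars can also be admissible. For constant density, $\dot\delta=\delta(2\nu-\delta)$, and (H2) holds up to $M/R=(\sqrt5-1)/4\simeq0.309$.

We shall use the abbreviations

$$k=\sqrt{1+\delta^2},\quad n=k-\delta,\quad v=\delta/k,\quad b=\delta/n,\quad \Delta=\kappa-k .$$

They satisfy $n^{-2}=1+2b$, $\nu=n+\Delta$ and

$$2P=\Delta(2k+\Delta),\qquad \dot\Delta=2P+\delta v\Delta-vF. \tag{3}$$

Thus $\Delta\ge0$ measures the pressure, and vanishes at the surface. By (H1),

$$3k\Delta\le F\le3\nu\delta. \tag{4}$$

### B. BPS Skyrme stars

In the hedgehog ansatz, the profile $\xi(r)$ decreases from $\pi$ to $0$. With couplings $\lambda,\mu$, potential $\mathcal U$ and baryon number $N_B$, the field equations are (1) together with [3]

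$$\rho+p=2\lambda^2\pi^4n_B^2,\qquad \rho-p=2\mu^2\,\mathcal U(\xi),\qquad n_B=-\frac{N_B\,\nu\,\xi'\sin^2\xi}{2\pi^2r^2}. \tag{5}$$

If $\mathcal U\ge0$ is non-decreasing in $\xi$, then $\rho=p+2\mu^2\mathcal U$ decreases outwards, and (H1) holds. This includes the step, pion-mass and squared pion-mass potentials. Condition (H1) also holds for every barotropic EoS with non-decreasing $\rho(p)$.

Conversely, any solution of (1) with $\rho-p$ non-negative and non-increasing is an exact BPS star for some monotone potential. The first equation in (5) defines $n_B$, with $\lambda$ chosen to make $N_B$ an integer. The third then determines $\xi(r)$, and the second defines $\mathcal U$.

## III. Slowly rotating stars

Let $\omega$ be Hartle's frame-dragging function [14] and $w=r\omega'/\omega$. Then [11]

$$rw'=-w(w+3)+\frac{(w+4)(D+P)}{\nu^2},\qquad \bar I\equiv\frac I{M^3}=\frac{w}{2C^3(w+3)}\bigg|_R. \tag{6}$$

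Near the center $w\simeq\frac45(D+P)$, and $w$ stays positive.

For a constant $c$, to be chosen later, put $u=\nu w+c\Delta$ and $\varphi=u/\delta$. Equations (2), (3) and (6) give

$$\dot u=\frac\kappa k\,u(4\delta-3k-u)+(4-cv)F-\Delta Y, \tag{7}$$

$$Y=(8-5c)k+(2-c)^2\Delta+2c\delta(2-\varphi)+\delta v\,[\varphi(4-\varphi)-c]. \tag{8}$$

We define a running moment of inertia and its rescaled form,

$$\mathcal I=\frac{u}{2n^3\delta^3(u+3n)},\qquad j=\tfrac52\delta^2\mathcal I=\frac{5\varphi}{12}\,\frac{(1+2b)^2}{1+b\varphi/3}. \tag{9}$$

By (6), $\mathcal I(R)=\bar I$ for every $c$. The partial derivatives are

$$\tfrac52\delta^3\partial_\delta\mathcal I=-(3-4v)j-\tfrac45n^2\delta^2(1-v)j^2,$$

$$W\equiv\tfrac52\delta^3\partial_u\mathcal I=\frac5{12}\left(\frac{1+2b}{1+b\varphi/3}\right)^2=\frac5{12n^4}-\tfrac23bj+\tfrac4{15}n^2\delta^2j^2 .$$

The terms proportional to $\kappa$ in $\dot\delta$ and $\dot u$ cancel in $\dot{\mathcal I}$, leaving

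$$\tfrac52\delta^3\dot{\mathcal I}=F\,(A_0-A_1j+A_2j^2)-\Delta WY, \tag{10}$$

where

$$A_0=\frac{5(4-cv)}{12n^4},\quad A_1=3-4v+\tfrac23b(4-cv),\quad A_2=\tfrac4{15}n^2\delta^2[1+(3-c)v].$$

At the center,

$$j\to1+\frac{5c-8}{12}\lim_{r\to0}\frac P\delta. \tag{11}$$

## IV. Tidally deformed stars

### A. A relativistic Radau equation

In equilibrium, the Euler equation forces both $p$ and $\rho$ to be constant on equipotential surfaces. The usual static tidal equations therefore also apply to non-barotropic stars, as in [5].

Let $h_2,k_2$ be the quadrupolar metric perturbations, and put $\sigma=-(h_2+k_2)/h_2$. The source-free Hartle equations become [11,14]

$$\dot\sigma=2\delta(1+\sigma)-\frac{\sigma\,(2\sigma+D+P-2C)}{\delta},$$

with $\sigma\simeq\delta/2$ at the center. For $s=2\sigma/\delta$ we obtain

$$\dot s=4-s^2+3\kappa s-\frac{2sF}{\delta},\qquad s(0)=1. \tag{12}$$

The metric function is recovered from $\dot h_2/h_2=s-2\kappa+F/\delta$. Continuity of $s$ therefore reproduces the standard matching condition at density jumps [15]. In weak fields, (12) is Radau's equation for $s-1$.

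### B. The running deformability

Define

$$\zeta^5=\frac{15}2\delta^5\left(\frac1{4k-s}-\frac T5\right),\qquad T=5\int_0^1\frac{y^4\,dy}{\sqrt{1+\delta^2y^2}},\qquad x=\frac\delta\zeta. \tag{13}$$

Write (12) as

$$\dot s=\frac\kappa k(4-s^2+3ks)-\frac{2sF}\delta+\frac{\Delta(s^2-4)}k,$$

and use $d(\delta^5T)/d\delta=5\delta^4/k$. The terms proportional to $\kappa$ cancel again, and

$$\frac{\dot\zeta}\zeta=\frac F\delta B+\Delta\Gamma,\qquad B=\frac{3x^5(4+ks-s^2)}{2k(4k-s)^2},\qquad \Gamma=\frac{3x^5(s^2-4)}{2k(4k-s)^2}. \tag{14}$$

In particular, $\zeta$ is constant outside the star. There [15]

$$h_2\propto r(r-2M)+3\bar\lambda M^5r^{-3}\,[1+O(M/r)],$$

where $\bar\lambda$ is the dimensionless tidal deformability. The first term alone gives $s=4k$, and the full solution gives $4k-s=15\bar\lambda\delta^5[1+O(\delta)]$. Letting $r\to\infty$ in (13), we find exactly

$$\zeta(R)=(2\bar\lambda)^{-1/5}. \tag{15}$$

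The variable $x$ measures central condensation. In weak fields, $\frac34x^5$ is the Love number of the matter inside $r$, and $x=1$ for constant density.

**Lemma 1.** *In an admissible star, $s<4k$, $0<x\le1$ and $\zeta<0.7$.*

*Proof.* At $s=4k$, the derivative of $4k-s$ exceeds $8kF/\delta-16k\Delta$, which is positive by (4) and (H2). Hence $s<4k$. Also $s>0$, since $\dot s=4$ at $s=0$.

Next, $\kappa^2\le3/2$. Otherwise (2) would make $\kappa$ increase up to the surface, where $\kappa^2\le5/4$. Thus $\delta<n\le\nu\le\min(1,\frac54-\delta)$.

Let $s_1=1+\frac32\delta^2$. By (4),

$$\dot s\ge4-s^2-3s(\nu-\delta),\qquad \dot\delta\le\delta(2\nu-\delta).$$

Wherever $s\le s_1$, it follows that

$$\dot s-\dot s_1\ge3(1-\nu)+3\delta-3\delta^2-\tfrac{21}2\nu\delta^2+\tfrac{15}2\delta^3-\tfrac94\delta^4 .$$

For $\delta\le1/4$, inserting $\nu=1$ gives the lower bound $\delta(3-13.5\delta+7.5\delta^2-2.25\delta^3)>0$. For $\delta\ge1/4$, inserting $\nu=\frac54-\delta$ gives $-0.75+6\delta-16.125\delta^2+18\delta^3-2.25\delta^4$, which is increasing and positive at $1/4$. Since $s-s_1\to0$ at the center, $s\ge s_1$ everywhere.

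Therefore $4k-s\le3+\delta^2/2$. With $T\le1-0.3\delta^2$, this gives $(4k-s)(2+3T)\le15$, that is, $0<x\le1$.

Finally, where $s\ge3$ we have $s^2-ks-4\ge(s^2-4)/6$ and $F/\delta\ge6\Delta$, so $\dot\zeta\le0$. Where $s\le3$, we have $\zeta^5\le\frac{15}2\delta^5/(4k-3)<0.16<0.7^5$. ∎

## V. Universal inequalities

### A. I-Love

Let $a=19/6$ and

$$\Pi(\zeta)=1+a\zeta+4\zeta^2+a\zeta^3,\qquad \bar I_*(\zeta)=\frac{2\,\Pi(\zeta)}{5\zeta^2}.$$

**Theorem.** *Every admissible star has $\bar\lambda>0$ and, with $\zeta=(2\bar\lambda)^{-1/5}$,*

$$\bar I\le K\,\bar I_*(\zeta). \tag{16}$$

*If in addition $x\ge4/5$ throughout the star, then*

$$\bar I\ge\tfrac9{10}\,\bar I_*(\zeta). \tag{17}$$

*The additional condition holds whenever $\rho\ge\frac35\bar\rho$ for $r<R$.*

We compare $\mathcal I(r)$ with $\theta\bar I_*(\zeta(r))$ for a constant $\theta$. Put

$$\Xi=2\Pi-\zeta\Pi'=2+a\zeta-a\zeta^3,\qquad g=\theta x^2\,\Xi(\zeta).$$

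At a point of contact, $j=\theta x^2\Pi(\zeta)$. There, (10) and (14) give the exact identity

$$\tfrac52\delta^3\,(\theta\bar I_*-\mathcal I)^{\displaystyle\cdot}=F\mathcal R+\Delta\mathcal S, \tag{18}$$

$$\mathcal R=A_1j-A_0-A_2j^2-gB,\qquad \mathcal S=WY-\delta g\Gamma. \tag{19}$$

Apart from the term $(2-c)^2\Delta$ in $Y$, both $\mathcal R$ and $\mathcal S$ are explicit functions of $\delta$ and $x$ alone. The Appendix proves the following.

**Lemma 2.** *Let $0<\delta\le1/2$ and $\delta/0.7\le x\le1$.*

*(a) For $c=3/2$ and $\theta=K$, we have $\mathcal R\ge0$ and $3k\mathcal R+\mathcal S\ge0$.*

*(b) For $c=2$, $\theta=9/10$ and $x\ge4/5$, we have $\mathcal R\le0$ and $\mathcal S\le0$.*

*(c) At $x=4/5$, we have $B\le0.15-0.9\delta^2$ and $\Gamma<1$.*

*Proof of the theorem.* By Lemma 1 and (15), $\bar\lambda>0$ and the star remains in the domain of Lemma 2.

Take $c=3/2$ and $\theta=K$. At the center $x\to1$ and $\zeta\to0$, so (11) gives $\mathcal I<K\bar I_*$ nearby. At any contact, (4) and Lemma 2(a) give

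$$F\mathcal R+\Delta\mathcal S=(F-3k\Delta)\mathcal R+\Delta(3k\mathcal R+\mathcal S)\ge0 .$$

The right side of (10) is locally Lipschitz in $\mathcal I$. The comparison principle for scalar differential equations therefore gives $\mathcal I\le K\bar I_*$ up to the surface, which is (16).

Now take $c=2$ and $\theta=9/10$. By (11), $\mathcal I>\theta\bar I_*$ near the center. Lemma 2(b) preserves this ordering, which gives (17).

Finally, suppose $\rho\ge\frac35\bar\rho$. Then $F\ge\frac95\nu\delta+\frac65P$, so $F/\delta\ge1.8n+4.2\Delta$. At $x=4/5$, Lemma 2(c), $\kappa=n(1+b)+\Delta$ and $b\le1.12\delta+\delta^2$ give

$$\frac{\dot x}x=\frac F\delta(1-B)-\kappa-\Delta\Gamma\ge n\,(0.53-1.12\delta+0.62\delta^2)+1.5\Delta>0 .$$

Hence $x$ never falls below $4/5$. ∎

### B. Accuracy of the upper bound

The constant $K$ cannot be lowered. Under $\rho\to\epsilon\rho$ with $\epsilon\to0$, Eqs. (6) and (12) tend to their Newtonian forms. The Newtonian profile $\rho\propto r^{-2/3}$ has $s=4/3$, $x^5=16/21$ and $I=\frac{14}{39}MR^2$, so $\bar I/\bar I_*=K$. It is a limit of regular profiles with a shrinking uniform core.

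At finite compactness, any upper bound must lie above the admissible constant-density stars. The table evaluates (16) alongside the published series for those stars, Eq. (5.4) of the second paper in [7].

| $\bar\lambda$ | constant density | bound (16) | excess |
|---|---|---|---|
| $10^4$ | 31.84 | 31.99 | 0.5% |
| 1000 | 15.91 | 16.04 | 0.8% |
| 400 | 12.43 | 12.56 | 1.1% |
| 100 | 8.89 | 9.03 | 1.6% |
| 16 | 6.21 | 6.37 | 2.6% |

No EoS, phase transition or Skyrme potential can raise an admissible star above the incompressible curve by more than the last column.

### C. Failure of a general lower bound

Some restriction on the condensation is needed in (17). Consider a Newtonian point mass surrounded by a uniform envelope carrying a fraction $\eta$ of the total mass. For this model, Ragazzo's formula [12] reads

$$(\bar I/\bar I_*)^{5/2}=\tfrac12\eta^{3/2}(5-3\eta),$$

which tends to zero with $\eta$.

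Approximate the model by a smooth profile $\rho_0$ with $\rho_0(R)=0$ and $-\rho_0'/r$ bounded away from zero, and put $\rho=\epsilon\rho_0$. Then $p'=O(\epsilon^2r)$. For small $\epsilon$, the relativistic star is therefore admissible and $\rho-p$ decreases to zero. By Sec. II B it is an exact BPS star.

Thus the infimum of $\bar I/\bar I_*$ over BPS stars with monotone potentials is zero. The two-sided agreement found in [5] depends on the potentials chosen, whereas the upper bound does not.

## VI. Constraints from observations

For $\zeta<0.7$ we have $\Xi>0$, so $\bar I_*$ increases with $\bar\lambda$. An upper limit on the deformability therefore bounds the moment of inertia without any fitted relation. For example, the low-spin limit $\bar\lambda\le800$ at $1.4M_\odot$ from GW170817 [16] implies

$$\bar I<15.1,\qquad I<1.8\times10^{45}\ {\rm g\,cm^2}$$

for every admissible star of that mass.

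Conversely, a measured moment of inertia gives a lower limit on $\bar\lambda$. A pair of measurements violating (16) would exclude all admissible perfect-fluid stars in general relativity.

## VII. Conclusions

We have reduced the relativistic I-Love problem to the signs of explicit functions of two variables. The main results are:

*i)* The moment of inertia obeys the nearly optimal bound (16) for all admissible stars, barotropic or not. This extends the Newtonian theorem of [12] to neutron-star compactness. It also replaces one side of the numerical I-Love result of [5] by a theorem valid for all monotone BPS potentials.

*ii)* For limited central condensation, $0.9\le\bar I/\bar I_*\le K$. No positive lower constant holds for all admissible stars.

The constant $0.9$ is not optimized, and the resulting band is wider than the scatter seen numerically. We have not shown that $x\ge4/5$ holds for the potentials of [5] with vanishing surface density. Stars with $\delta>1/2$ somewhere, and relativistic bounds on the spin-induced quadrupole moment, remain open.

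## Appendix: Proof of Lemma 2

Put $z=\delta^2\le1/4$ and $X=x^{-5}\ge1$. The symbol $[\alpha,\beta]$ stands for a number in that interval. Decimal bounds are rounded in the safe direction.

### 1. The coefficients

By (13), $1/(4k-s)=(2X+3T)/15$. Hence

$$B=-B_1X+B_2+B_3/X,\qquad \Gamma=\Gamma_1X-\Gamma_2-\Gamma_3/X,$$

where, with $H=12k-4/k$,

$$B_1=\tfrac2{75}H,\qquad B_2=\tfrac75-\tfrac2{25}HT,\qquad B_3=\tfrac{21}{10}T-\tfrac3{50}HT^2-\tfrac3{2k},$$

$$\Gamma_1=B_1+\tfrac8{75}k,\qquad \Gamma_2=B_2+\tfrac15-\tfrac8{25}kT,\qquad \Gamma_3=B_3+T\left(\tfrac3{10}-\tfrac6{25}kT\right).$$

The alternating binomial series give

$$\begin{aligned}H&=8+8z-3z^2+[0,2]z^3,\\ T&=1-\tfrac5{14}z+\tfrac5{24}z^2-[0,\tfrac17]z^3,\\ 1/k&=1-\tfrac12z+\tfrac38z^2-[0.24,\tfrac5{16}]z^3.\end{aligned}$$

Each $B_i$ is monotone in $H$, $T$ and $1/k$ separately. Inserting the endpoints yields

$$\begin{aligned}B_1&=\tfrac{16}{75}(1+z)-[0.06,0.08]z^2,\\ B_2&=\tfrac{19}{25}-\tfrac{72}{175}z+[0.24,0.34]z^2,\\ B_3&=\tfrac3{25}-\tfrac{24}{175}z+[0.07,0.19]z^2.\end{aligned} \tag{A1}$$

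Since $1+0.47z\le k\le1+z/2-z^2/9$ and $1\le kT\le1+z/5$, we also have

$$\Gamma_1=0.32+[0.24,0.27]z,\quad 0.64-0.48z\le\Gamma_2\le B_2-0.12,\quad 0.13\le\Gamma_3\le B_3+0.06. \tag{A2}$$

In particular, $B$ decreases and $\Gamma$ increases with $X$. Substituting $x=4/5$ proves part (c).

For $c=3/2$, the coefficients in (10) are

$$\begin{aligned}A_0&=\tfrac53+\tfrac{65}6z+\tfrac{25}3z^2+\delta\left(\tfrac{20+25z}3k-\tfrac5{8k}\right),\\ A_1&=3+\tfrac53z-\tfrac13v(4-5z),\\ A_2&=\tfrac4{15}z\left(1-z-v(\tfrac12-z)\right).\end{aligned}$$

The bounds on $k$ and $1/k$ imply

$$\begin{gathered}\tfrac53+6\delta\le A_0\le\tfrac53+\tfrac{145}{24}\delta+\tfrac{65}6\delta^2+12\delta^3+\tfrac{25}3\delta^4+\tfrac72\delta^5,\\ A_1=3-\tfrac43\delta+\tfrac53\delta^2+[2,\tfrac73]\delta^3<3.05,\\ A_2=\tfrac4{15}\delta^2\left(1-\tfrac12\delta-[\tfrac38,1]\delta^2\right).\end{gathered} \tag{A3}$$

We take $c=3/2$ and $\theta=K$ until Sec. 5 of this Appendix.

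### 2. Dependence of $\mathcal R$ on $x$

At fixed $\delta$,

$$x\partial_xj=g,\qquad x\partial_xg=\gamma g,\qquad \gamma=2-\frac{a\zeta(1-3\zeta^2)}{\Xi(\zeta)} .$$

For $\zeta\le0.7$ we have $\Xi\ge2$ and $1.6<\gamma<2.4$. Thus $j$ and $g$ increase with $x$, and $g\le3.19\,\theta$. Moreover, $x\partial_x\mathcal R=g\mathcal M$, where

$$\mathcal M=A_1-2A_2j-\Sigma(B_i),\qquad \Sigma(B_i)=(5-\gamma)B_1X+\gamma B_2+(5+\gamma)B_3/X .$$

*The range $X\ge2$.* At fixed $\gamma$, the sum $\Sigma$ increases with $X$, and its value at $X=2$ increases with $\gamma$. By (A1),

$$\Sigma\ge6.8B_1+1.6B_2+3.3B_3>3.06,$$

so $\mathcal M<0$.

*The range $1\le X\le2$.* Here $B>0$ and $3\zeta^2<1$. The Newtonian value of $\mathcal M$ is

$$\mathcal M_0=\tfrac1{25}\,(37-16X-21/X).$$

With $\hat B_i=B_i-B_i|_{z=0}$,

$$\mathcal M-\mathcal M_0=A_1-3-2\hat B_2-(2A_2j+3\hat B_1X)-7\hat B_3/X+(2-\gamma)B .$$

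Each of the last three terms is largest at $x=1$:

- For the first, $\frac25A_2g<0.35z<3\hat B_1$.
- For the second, $\hat B_3<0$.
- The third equals $\delta\cdot\frac{2-\gamma}\zeta\cdot\frac Bx$. The middle factor is positive and decreases with $\zeta$. The last increases with $x$, because $x\partial_xB>1>B$.

At $x=1$, Eqs. (A1) and (A3) give

$$2A_2j\ge\tfrac8{15}\delta^2(1+1.9\delta),\qquad 3\hat B_1+2\hat B_2+7\hat B_3\ge-\tfrac87z+0.73z^2 .$$

Also, $B\le2/3$ and $\Xi\ge2+2.375\delta$ give

$$(2-\gamma)B\le\tfrac{19}{18}\delta(1-3\delta^2)(1-0.74\delta).$$

Adding these bounds,

$$\mathcal M-\mathcal M_0\le-0.277\delta+1.496\delta^2-1.84\delta^3+1.62\delta^4\le\delta^3 .$$

The last step holds because $0.277-1.496\delta+2.03\delta^2$ has negative discriminant. Since $\mathcal M_0<-1/8$ for $X\ge1.8$, the function $\mathcal M$ can be positive only where $X<1.8$. Across that range $j$ varies by less than $0.34$.

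The function $\mathcal M_0$ is positive only for $x_*<x<1$, where $x_*^5=16/21$. There $\Xi\le2(1+2\delta)$, and

$$\int_{x_*}^12x\mathcal M_0\,dx=\frac{32x^{-3}+111x^2-18x^7}{75}\bigg|_{x_*}^1=\frac53\left(1-\frac1K\right).$$

Consequently, over any $x$-interval in the domain,

$$\int g\max(\mathcal M,0)\,\frac{dx}x\le\tfrac53(K-1)(1+2\delta)+0.34\delta^3. \tag{A4}$$

### 3. Positivity of $\mathcal R$

At $x=1$ we have $\zeta=\delta$ and

$$\mathcal R=KE+(K-1)(A_0-KA_2\Pi^2),\qquad E=A_1\Pi-\Xi B-A_0-A_2\Pi^2 .$$

By (A3), $A_0-KA_2\Pi^2\ge\frac53(1+2\delta)$. By (A1), $B\le\frac23-\frac{16}{21}z+0.61z^2$. Inserting this and (A3) into $E$, multiplying out and discarding positive terms gives

$$E\ge\tfrac1{72}\delta-0.132\delta^2+\delta^3\left(2.41-4.64\delta+2.74\delta^3+3.15\delta^4+3\delta^5\right).$$

The bracket decreases on $[0,\frac12]$ and exceeds $0.72$ at the right endpoint. Also $\frac1{72}-0.132\delta+0.32\delta^2>0$. Hence $E\ge0.4\delta^3$.

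So $\mathcal R$ at $x=1$ exceeds the right side of (A4). This proves $\mathcal R\ge0$ on the whole domain.

### 4. The pressure term

We have $b=\delta+\delta^2+[0.47,0.5]\delta^3<0.81$ and $b^2=\delta^2+[2,3.25]\delta^3$. Equation (9) can be written as

$$j(\varphi)=\frac{5\varphi}{12}\left(1+\left(4-\frac\varphi3\right)b+\frac{(2-\varphi/3)^2b^2}{1+b\varphi/3}\right).$$

This function is increasing, and

$$\begin{aligned}j(5/2)&\ge1.04+3.29\delta+4.14\delta^2+3.24\delta^3,\\ j(2.1)&\ge0.875+2.88\delta+3.83\delta^2+3.24\delta^3,\\ j(4/3)&\le0.556+1.98\delta+3.33\delta^2+5.37\delta^3.\end{aligned} \tag{A5}$$

Compare these with the contact value $j=\theta(x^2+a\delta x+4\delta^2+a\delta^3/x)$. We find $\varphi\le5/2$ everywhere, and $\varphi\le2.1$ for $X\ge1.8$, where $x<0.89$. The first of these bounds gives

$$W\ge\tfrac5{12}(1+1.1\delta)^2. \tag{A6}$$

Below we use $v\ge0.894\delta$ and the fact that $Y$ decreases with $\varphi$.

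*The range $X\le1.8$.* Here

$$Y\ge0.5-1.5\delta+2.24\delta^2>0.24,\qquad \Gamma\le0.966z-0.136 .$$

If $\delta\le0.375$, then $\Gamma\le0$. Otherwise $WY>0.19$, while $\delta g\Gamma<0.17$. In both cases $\mathcal S>0$.

*The range $1.8\le X\le10/3$.* For all $X\ge1.8$,

$$WY\ge G(\delta)\equiv\tfrac5{12}(1+1.1\delta)^2(0.5-0.3\delta+2.46\delta^2).$$

In the present range, $g\le2.6$ and $\Gamma\le0.388+1.38z$. Therefore

$$G-\delta g\Gamma\ge G-1.01\delta-3.6\delta^3\ge0.208-0.68\delta+0.54\delta^2>0,$$

and again $\mathcal S>0$.

*The range $X\ge10/3$.* Let $\Psi=3k\mathcal R-\delta g\Gamma$. Then

$$x\partial_x\Psi=3kg\left(A_1-2A_2j-\Sigma(B_i-v\Gamma_i/3)\right).$$

By (A1) and (A2), the three arguments of $\Sigma$ exceed $0.194$, $0.589$ and $0$, respectively. Thus $\Sigma>3.09>A_1$, and $\Psi$ increases with $X$. Since $\Psi+G\ge0$ at $X=10/3$, we conclude that $3k\mathcal R+\mathcal S\ge\Psi+G\ge0$.

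This completes part (a).

### 5. The lower bound

Now let $c=2$, $\theta=9/10$ and $x\ge4/5$.

Lowering $\theta$ from $K$ to $9/10$ raises $\mathcal M$ by at most $0.17z$, by (A3). Then raising $c$ from $3/2$ to $2$ lowers it by $vb/(3+b\varphi)\ge0.19z$. Hence (A4) remains valid, and

$$\mathcal R(\delta,x)\le\mathcal R(\delta,\tfrac45)+0.002+0.34\delta^3. \tag{A7}$$

The coefficients now satisfy

$$\begin{aligned}A_0&=\tfrac53+10z+\tfrac{20}3z^2+\delta\left(\tfrac{20}3k^3-\tfrac5{6k}\right)\\&\ge\tfrac53+\tfrac{35}6\delta+10\delta^2+\tfrac{31}3\delta^3+\tfrac{20}3\delta^4+2.2\delta^5,\\ A_1&=3+\tfrac43z-\tfrac43v(1-z)\le3-\tfrac43\delta+\tfrac43\delta^2+2\delta^3-\tfrac23\delta^5,\\ A_2&=\tfrac4{15}z(1-v)\ge\tfrac4{15}\delta^2(1-\delta).\end{aligned}$$

At $x=4/5$,

$$\begin{gathered}j=0.576+2.28\delta+3.6\delta^2+3.5625\delta^3,\qquad g=1.152+2.28\delta-3.5625\delta^3,\\ B\ge0.148-1.11z+0.44z^2 .\end{gathered}$$

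Multiplying out,

$$\begin{aligned}\mathcal R(\delta,\tfrac45)\le{}&-0.109-0.098\delta-0.28\delta^2+2.2\delta^3-4.35\delta^4\\&+1.43\delta^5+3.29\delta^6+0.12\delta^7+1.09\delta^8+3.39\delta^9 .\end{aligned}$$

The terms of degree four and higher sum to at most $-2.6\delta^4$. By (A7),

$$\mathcal R\le-0.107+\delta^2(-0.28+2.54\delta-2.6\delta^2)\le-0.107+0.35\delta^2<0 .$$

Finally, (A5) gives $\varphi\ge4/3$, so $Y\le-2+2.67\delta+0.62\delta^2$. With (A6),

$$-WY\ge\tfrac5{12}(1+1.1\delta)^2(2-2.67\delta-0.62\delta^2)>0.51 .$$

The last step needs checking only at $\delta=0$ and $\delta=1/2$, since the product is log-concave. On the other hand, (A1) and (A2) give

$$-\delta g\Gamma\le2.88\,\delta\,(0.5-0.65z)<0.49 .$$

Hence $\mathcal S<0$, which completes part (b). ∎
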